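\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pp}{p^{\perp}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}

\begin{document}

\title{Marked cycles and the partial differential equation for the content series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The content series is a sum of Schur functions, weighted by an arbitrary formal power series in the contents of the cells of a partition. Carrell and Goulden characterized it by a partial differential equation, written in terms of two families of operators $\cU_k$ and $\cC_k$. We prove their theorem in about a page, including uniqueness and the construction of both families as differential operators in the power sums. Both families come from multiplication by powers of one Jucys-Murphy element, and the equation comes from removing the last factor of a product. The proof needs only two textbook facts about the symmetric group. It uses no Bernstein operators, rim hooks or commutation relations, and does not use the Nazarov-Sklyanin theorem. The same argument splits the equation into an infinite system, whose first member is the companion equation of Carrell and Goulden.
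\end{abstract}

\maketitle

\section{Introduction: partitions and the content series}\label{s1}

We write $\la\vdash n$ when $\la$ is a partition of $n$, and identify $\la$ with its diagram. The \emph{content} of the cell $\Box$ in row $i$ and column $j$ is $c(\Box)=j-i$. The notation $\mu=\la+\Box$ means that the partition $\mu$ is obtained from the partition $\la$ by adding the cell $\Box$.

Let $K$ be a field of characteristic $0$, which may contain indeterminates. We regard the ring of symmetric functions as the polynomial ring $\La=K[\bp]$ in the power sums $\bp=(p_1,p_2,\ldots)$, and follow~\cite{mac} for its basic theory. We give $p_i$ \emph{weight} $i$, and let $\La_n$ be the part of $\La$ of weight $n$. The Schur functions $s_\la$, $\la\vdash n$, form an orthonormal basis of $\La_n$ for the Hall inner product, and the adjoint of multiplication by $p_i$ is $\pp_i=i\,\partial/\partial p_i$.

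For $\la\vdash n$, let $V_\la$ be the corresponding irreducible module of the symmetric group $\cS_n$, with character $\chi^\la$ and dimension $d_\la$. The \emph{content series} of a formal power series $h\in K[[x]]$ is
\begin{equation}\label{Phi}
\Phi^{h}(y,z,\bp)=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\la\vdash n}d_\la\,s_\la\prod_{\Box\in\la}h(y\,c(\Box)).
\end{equation}
In this series $z$ \emph{marks weight}, by which we mean that the coefficient of $z^n$ lies in $\La_n[[y]]$. The choices $h=e^x$, $(1-x)^{-1}$ and $(1+x)^m$ lead to Hurwitz numbers, monotone Hurwitz numbers and $m$-hypermap numbers, respectively. The main result of Carrell and Goulden~\cite[Theorem 2.1]{cg} is a partial differential equation that determines $\Phi^h$, and our purpose is to give a simpler proof of it.

We regard $\cS_n$ as the subgroup of $\cS_{n+1}$ that fixes $n+1$, and multiply permutations from right to left. The \emph{Jucys-Murphy} elements are $J_1=0$ and $J_{n+1}=(1\;\,n+1)+\cdots+(n\;\,n+1)$. We take two classical facts as known.
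\begin{enumerate}
\item[(A)] (Frobenius; see~\cite[I.7]{mac}.) Let $P_n:K\cS_n\to\La_n$ be the linear map that sends a permutation with cycle lengths $\alpha_1,\alpha_2,\ldots$ to $p_{\alpha_1}p_{\alpha_2}\cdots$. Then $P_n(a)=\sum_{\la\vdash n}\chi^\la(a)\,s_\la$ for all $a\in K\cS_n$.
\item[(B)] (Young, Jucys, Murphy; see~\cite{ju,mu,ov}.) For $\mu\vdash n+1$, the restriction of $V_\mu$ to $\cS_n$ is the direct sum of the $V_\la$ with $\mu=\la+\Box$, and $J_{n+1}$ acts on the summand $V_\la$ as the scalar $c(\Box)$.
\end{enumerate}

In Section~\ref{s2} we state the theorem and describe the earlier proofs. Section~\ref{s3} contains the whole of our proof. The last two sections are supplements, on which the proof does not depend. In Section~\ref{s4} we split the equation into a system and obtain the companion equation of~\cite{cg}. In Section~\ref{s5} we give a short derivation of the normally ordered formulas for the operators in~\cite{cg}.

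\section{The partial differential equation and its operators}\label{s2}

For $k\ge0$, the operators $\cU_k$ and $\cC_k$ are defined on Schur functions by
\begin{equation}\label{UC}
\cU_k\,s_\la=\sum_{\mu=\la+\Box}c(\Box)^k s_\mu,\qquad\qquad
\cC_k\,s_\mu=\Bigg(\frac{|\mu|}{d_\mu}\sum_{\la:\ \mu=\la+\Box}c(\Box)^k d_\la\Bigg)s_\mu .
\end{equation}
Thus $\cU_k$ raises weight by $1$, $\cC_k$ preserves weight, and $\cC_k1=0$. By (B) we have $\cC_0s_\mu=|\mu|\,s_\mu$. All operators are extended to formal power series term by term.

To write these as differential operators we use an extra variable $w$. Define linear maps $\nabla:\La\to w\La[w]$, $\ L:w\La[w]\to w\La[w]$ and $\Theta:w\La[w]\to\La$ by
\begin{equation}\label{L}
\nabla F=\sum_{j\ge1}w^j\pp_jF,\qquad
L(w^jF)=\sum_{i=1}^{j-1}w^{i}p_{j-i}F+\sum_{i\ge1}w^{j+i}\pp_iF,\qquad
\Theta(w^jF)=p_jF,
\end{equation}
for $F\in\La$ and $j\ge1$. We also write $w$ for the map $F\mapsto wF$. The following is the theorem of Carrell and Goulden, with both sides of the equation made explicit and with all solutions determined.

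\begin{theorem}\label{main}
Let $f(x)=\sum_{k\ge0}f_kx^k$ and $g(x)=\sum_{k\ge0}g_kx^k$ belong to $K[[x]]$, with $g_0\ne0$.
\begin{enumerate}
\item For all $k\ge0$ we have $\cU_k=\Theta L^kw$ and $\cC_k=\Theta L^k\nabla$.
\item The content series $F=\Phi^{f/g}$ satisfies the partial differential equation
\begin{equation}\label{pde}
\Bigg(\sum_{k\ge0}f_ky^k\,\cU_k\Bigg)F=z^{-1}\Bigg(\sum_{k\ge0}g_ky^k\,\cC_k\Bigg)F.
\end{equation}
\item The solutions of~\eqref{pde} in $K[[y,z,\bp]]$ are the series $r\,\Phi^{f/g}$ with $r\in K[[y,z]]$. In particular, among series in which $z$ marks weight, $\Phi^{f/g}$ is the unique solution with $F(y,0,\bp)=1$.
\end{enumerate}
\end{theorem}

The convention that $z$ marks weight is left implicit in the statement in~\cite{cg}. It cannot be dropped, since $(1+z)\Phi^{f/g}$ satisfies the same equation and the same initial condition.

Part (1) can be written without $w$. Put $\pi_i=p_i$ and $\pi_{-i}=\pp_i$ for $i\ge1$, and $\pi_0=0$. Then $L(w^jF)=\sum_{m\ge1}w^m\pi_{j-m}F$, and so
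\[
\cU_k=\sum_{\substack{j_0=1\\ j_1,\ldots,j_k\ge1}}p_{j_k}\,\pi_{j_{k-1}-j_k}\cdots\pi_{j_0-j_1},\qquad\qquad
\cC_k=\sum_{j_0,\ldots,j_k\ge1}p_{j_k}\,\pi_{j_{k-1}-j_k}\cdots\pi_{j_0-j_1}\,\pp_{j_0}.
\]
These are differential operators of order at most $k$ and $k+1$, respectively, and only finitely many terms act nontrivially on each $\La_n$. For example, $\cU_1=\sum_{i\ge1}p_{i+1}\pp_i$, and $\cC_1=\sum_{i,j\ge1}(p_ip_j\pp_{i+j}+p_{i+j}\pp_i\pp_j)$ is twice the usual join-cut operator.

The case $g=1$ gives~\cite[Corollary 2.2]{cg}, for which no convention on weight is needed.

\begin{corollary}
The series $\Phi^f$ is the only $F\in K[[y,z,\bp]]$ with $\partial F/\partial z=\sum_{k\ge0}f_ky^k\,\cU_kF$ and $F(y,0,\bp)=1$.
\end{corollary}

\begin{proof}
We have $z^{-1}\cC_0\Phi^f=\partial\Phi^f/\partial z$, so $\Phi^f$ is a solution. The equation determines the coefficient of $z^{n+1}$ from that of $z^n$.
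\end{proof}

We now compare with earlier proofs. As an identity for the operators defined by~\eqref{UC}, equation~\eqref{pde} is obtained in~\cite{cg} by a short rearrangement of sums, and we claim no saving on that step taken alone. The work lies in showing that~\eqref{pde} is a differential equation. For $\cU_k$, this is done in~\cite[Section 5]{cg} by importing a theorem on the action of Bernstein operators, analyzing a product of two such operators in terms of rim hooks, and commuting exponentials. The operators $\cC_k$ are written there in differential form for $k\le1$ only.

Chidambaram, Do\l\k{e}ga and Osuga~\cite[Theorem 2.7]{cdo} obtained the equation for polynomials $f$ and $g$ with both sides explicit. For one side they use the operators of Chapuy and Do\l\k{e}ga~\cite{cd}, which are identified through a family of commutation relations. (A combinatorial proof of these relations in the Schur case is sketched in~\cite{cd}.) For the other side they use the spectral theorem of Nazarov and Sklyanin~\cite{ns}, together with Kerov's formulas for the cotransition measure. Thus the formulas in part (1) are known, and $L$ is the Schur case of the Nazarov-Sklyanin Lax operator, in essentially the form used in~\cite{mm}. Thibon~\cite{th} has recently constructed related content operators from Dunkl operators, and has rederived the monotone case of~\eqref{pde}. These papers treat Jack functions, which our argument does not cover.

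Our ingredients also have precedents. Join-cut analysis with a distinguished cycle is used by Goulden and Jackson~\cite{gj} for star factorizations. F\'eray~\cite[Section 2]{fe} combines it with removal of the last Jucys-Murphy element to reprove and refine recurrences of Lassalle~\cite{la}, and his argument is the closest in spirit to ours. The first identity of Lemma~\ref{trace} below is stated without proof in~\cite[(6.1)]{cg}, where it is used to interpret genus and to recover the genus $0$ part of $\cU_k$. Equation~\eqref{PhiH} is~\cite[Proposition 3.1]{cg}. What we add is the observation that $\cC_k$ is the \emph{same} multiplication as $\cU_k$, applied to a central element. One trace computation and one join-cut step then replace all of the constructions in the previous two paragraphs.

\section{Permutations with a marked cycle and the proof of the theorem}\label{s3}

Fix $n\ge0$, and write $J=J_{n+1}$. Throughout, $a$ denotes an arbitrary element of $K\cS_n$, and $b$ denotes a \emph{central} element of $K\cS_{n+1}$. We first describe multiplication by $J$ in terms of Schur functions.

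\begin{lemma}\label{trace}
For $k\ge0$ we have
\[
\cU_kP_n(a)=P_{n+1}(J^ka),\qquad\qquad \cC_kP_{n+1}(b)=(n+1)\,P_{n+1}(J^kb).
\]
\end{lemma}

\begin{proof}
Let $\mu\vdash n+1$. The central element $b$ acts on $V_\mu$ as the scalar $\chi^\mu(b)/d_\mu$. Taking traces on the summands in (B) therefore gives
\[
\chi^\mu(J^ka)=\sum_{\la:\ \mu=\la+\Box}c(\Box)^k\chi^\la(a),\qquad\qquad
\chi^\mu(J^kb)=\frac{\chi^\mu(b)}{d_\mu}\sum_{\la:\ \mu=\la+\Box}c(\Box)^kd_\la .
\]
By (A) and~\eqref{UC}, these say that the coefficients of $s_\mu$ agree in each of the two identities.
\end{proof}

Next we describe the same multiplication in terms of power sums. For $\si\in\cS_{n+1}$, call the cycle that contains $n+1$ \emph{marked}. Let $M(\si)$ be the monomial with a factor $w^j$, where $j$ is the length of the marked cycle, and a factor $p_i$ for each unmarked cycle of length $i$. Extend $M$ linearly, and note that $\Theta M=P_{n+1}$.

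\begin{lemma}\label{joincut}
We have $M(J\ga)=L\,M(\ga)$ for all $\ga\in K\cS_{n+1}$. Moreover,
\[
M(a)=w\,P_n(a),\qquad\qquad (n+1)\,M(b)=\nabla P_{n+1}(b).
\]
\end{lemma}

\begin{proof}
Let $\si\in\cS_{n+1}$ have a marked cycle of length $j$, and consider the terms $(m\;\,n+1)\,\si$ of $J\si$. If $m=\si^i(n+1)$ with $1\le i<j$, then the marked cycle is cut into a marked cycle of length $i$ and an unmarked cycle of length $j-i$. These terms give the first sum in the definition of $L$. Otherwise $m$ is one of the $i$ elements of an unmarked cycle of some length $i$, and that cycle is joined to the marked one. Since $\pp_i=i\,\partial/\partial p_i$, these terms give the second sum.

The formula for $M(a)$ holds because $\cS_n$ fixes $n+1$. Finally, $\nabla P_{n+1}(\si)$ is the sum, over $m=1,\ldots,n+1$, of the monomials obtained by marking the cycle of $m$ instead. Hence $\nabla P_{n+1}(\ga)=\sum_{m}M(\tau_m\ga\tau_m^{-1})$ for all $\ga$, where $\tau_m$ is any permutation taking $m$ to $n+1$. For $\ga=b$, all $n+1$ terms equal $M(b)$.
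\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The two lemmas give
\begin{align*}
\cU_kP_n(a)&=\Theta M(J^ka)=\Theta L^kw\,P_n(a),\\
\cC_kP_{n+1}(b)&=(n+1)\,\Theta M(J^kb)=\Theta L^k\nabla P_{n+1}(b).
\end{align*}
Every monomial in $\bp$ is the image of a central element, namely the average of a conjugacy class. Since also $\cC_k1=0=\nabla1$, part (1) follows.

(2) Let $h=f/g$ and $H_n=h(yJ_n)\cdots h(yJ_1)$, with $H_0=1$. By (B) and induction on $n$, the element $H_n$ acts on each $V_\la$ as the scalar $\prod_{\Box\in\la}h(y\,c(\Box))$. It is therefore central in $K\cS_n[[y]]$, and (A) gives
\begin{equation}\label{PhiH}
\Phi^{h}=\sum_{n\ge0}\frac{z^n}{n!}\,P_n(H_n).
\end{equation}
Since $H_{n+1}=h(yJ)H_n$, we have
\begin{equation}\label{key}
f(yJ)\,H_n=g(yJ)\,H_{n+1}.
\end{equation}
Apply $\frac{z^n}{n!}P_{n+1}$ to both sides, use Lemma~\ref{trace}, and sum over $n\ge0$. As $\cC_k1=0$, the result is~\eqref{pde}.

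(3) Let $F_n\in\La_n[[y,z]]$ be the part of $F$ of weight $n$. Equation~\eqref{pde} says that
\[
\sum_{k\ge0}g_ky^k\,\cC_kF_{n+1}=z\sum_{k\ge0}f_ky^k\,\cU_kF_n,\qquad n\ge0.
\]
The operator on the left multiplies each $s_\mu$, $\mu\vdash n+1$, by a series in $y$ with constant term $(n+1)g_0\ne0$, so it is invertible. A solution is thus determined by $F_0\in K[[y,z]]$, and must equal the solution $F_0\Phi^h$. If $z$ marks weight, then $F_0=F(y,0,\bp)$.
\end{proof}

\section{Splitting the equation, and the $\cD$ and $\cT$ operators}\label{s4}

If we keep track of the length of the marked cycle, we obtain one differential equation for each power of $w$.

\begin{corollary}\label{split}
With $f$ and $g$ as in Theorem~\ref{main}, we have $\ z\,f(yL)\big(w\,\Phi^{f/g}\big)=g(yL)\,\nabla\Phi^{f/g}$.
\end{corollary}

\begin{proof}
Apply $\frac{z^{n+1}}{n!}M$ to~\eqref{key}, use Lemma~\ref{joincut}, and sum over $n\ge0$.
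\end{proof}

For $f=1$ and $g=1-x$, this is the recurrence of~\cite[Section 2.3]{fe}. For polynomials $f$ and $g$ it is, up to normalization, the Schur case of the constraints obtained in~\cite{cdo} from Whittaker vectors for $\mathcal{W}$-algebras.

The coefficient of $w^1$, which we denote by $[w]$, involves the other two families of operators in~\cite{cg}:
\[
\cD_k\,s_\mu=\sum_{\la:\ \mu=\la+\Box}c(\Box)^ks_\la,\qquad\qquad
\cT_k\,s_\la=\Bigg(\frac{1}{(|\la|+1)\,d_\la}\sum_{\mu=\la+\Box}c(\Box)^kd_\mu\Bigg)s_\la .
\]

\begin{proposition}
For $k\ge0$ we have $\cT_k=[w]\,L^kw$ and $\cD_k=[w]\,L^k\nabla$. Consequently, the companion equation~\cite[(2.6)]{cg} holds:
\[
\Bigg(\sum_{k\ge0}g_ky^k\,\cD_k\Bigg)\Phi^{f/g}=z\Bigg(\sum_{k\ge0}f_ky^k\,\cT_k\Bigg)\Phi^{f/g}.
\]
\end{proposition}

\begin{proof}
Let $E:K\cS_{n+1}\to K\cS_n$ delete the permutations that move $n+1$, so that $[w]M=P_nE$. For $\la\vdash n$, let $e_\la\in K\cS_n$ be the central idempotent of $V_\la$. For $\ga\in K\cS_{n+1}$, the identity permutation has the same coefficient in $e_\la E(\ga)$ as in $e_\la\ga$. Computing this coefficient from the regular characters of $\cS_n$ and of $\cS_{n+1}$ gives
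\[
\frac{d_\la}{n!}\,\chi^\la(E(\ga))=\sum_{\mu\vdash n+1}\frac{d_\mu}{(n+1)!}\,\chi^\mu(e_\la\ga).
\]
By (B), only the terms with $\mu=\la+\Box$ contribute. For these, $\chi^\mu(e_\la J^ka)=c(\Box)^k\chi^\la(a)$ and $\chi^\mu(e_\la J^kb)=c(\Box)^kd_\la\,\chi^\mu(b)/d_\mu$. Hence, by (A),
\[
[w]M(J^ka)=\cT_kP_n(a),\qquad\qquad (n+1)\,[w]M(J^kb)=\cD_kP_{n+1}(b).
\]
The two formulas now follow from Lemma~\ref{joincut}, as in the proof of Theorem~\ref{main}(1). The companion equation is the coefficient of $w$ in Corollary~\ref{split}.
\end{proof}

\section{The $\cU$ and $\cD$ operators in normal order}\label{s5}

The applications in~\cite{cg} start from a formula for $\cU_k$ in which all derivatives stand on the right~\cite[Theorem 5.4]{cg}. It involves a vertex operator studied by Lascoux and Thibon~\cite{lt}. This formula can also be proved without Bernstein operators. We work in finitely many variables, as in~\cite{la}, and borrow the partial fraction argument that is commonly used to write Macdonald's difference operator in power sums (see, e.g.,~\cite{gh}).

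\begin{proposition}
Let $q=e^u$, and
\[
W(t)=\exp\Bigg(\sum_{k\ge1}\big(q^{k/2}-q^{-k/2}\big)\frac{t^k}{k}p_k\Bigg)
\exp\Bigg(\sum_{k\ge1}\big(q^{k/2}-q^{-k/2}\big)\frac{t^{-k}}{k}\pp_k\Bigg).
\]
Then
\[
\sum_{k\ge0}\cU_k\frac{u^k}{k!}=\frac{[t]\,W(t)}{q^{1/2}-q^{-1/2}},\qquad\qquad
\sum_{k\ge0}\cD_k\frac{u^k}{k!}=\frac{[t^{-1}]\,W(t)}{q^{1/2}-q^{-1/2}}.
\]
\end{proposition}

\begin{proof}
Write $\cU=\sum_k\cU_ku^k/k!$, so that $\cU s_\la=\sum_{\mu=\la+\Box}q^{c(\Box)}s_\mu$. Let $F\in\La_n$. It suffices to compute $\cU F$ in $N>n$ variables $x_1,\ldots,x_N$. There $s_\la=A_\la/A_\varnothing$, where $A_\la=\det\big(x_j^{\la_i+N-i}\big)$.

Let $Q_i$ be the substitution $x_i\mapsto qx_i$. The operator $\sum_ix_iQ_i$ commutes with permutations of the variables, so it sends $A_\la$ to $\sum_iq^{\la_i+N-i}A_{\la+\varepsilon_i}$, where $\varepsilon_i$ is the $i$th unit vector. The $i$th determinant has two equal rows unless $\la+\varepsilon_i$ is a partition, and in that case the new cell has content $\la_i+1-i$. Therefore
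\[
\cU F=q^{1-N}A_\varnothing^{-1}\sum_{i=1}^Nx_iQ_i(A_\varnothing F)=\sum_{i=1}^N\rho_i\,x_i\,Q_iF,
\qquad\text{where}\quad \rho_i=\prod_{j\ne i}\frac{x_i-q^{-1}x_j}{x_i-x_j}.
\]
Since $Q_ip_k=p_k+(q^k-1)x_i^k$, Taylor's theorem gives $Q_iF=\sum_{m\ge0}x_i^mF^{(m)}$, where
\[
\sum_{m\ge0}t^{-m}F^{(m)}=\exp\Bigg(\sum_{k\ge1}(q^k-1)\frac{t^{-k}}{k}\pp_k\Bigg)F.
\]
By partial fractions in $t$,
\[
G(t):=\exp\Bigg(\sum_{k\ge1}(1-q^{-k})\frac{t^k}{k}p_k\Bigg)=\prod_{j=1}^N\frac{1-q^{-1}tx_j}{1-tx_j}
=q^{-N}+(1-q^{-1})\sum_{i=1}^N\frac{\rho_i}{1-tx_i}.
\]
Thus $(1-q^{-1})\sum_i\rho_ix_i^{m+1}=[t^{m+1}]\,G(t)$ for $m\ge0$, and so
\[
(1-q^{-1})\,\cU F=[t]\Bigg(G(t)\sum_{m\ge0}t^{-m}F^{(m)}\Bigg).
\]
Replacing $t$ by $q^{1/2}t$ turns the series in parentheses into $W(t)F$, and multiplies its coefficient of $t$ by $q^{1/2}$. This proves the first formula. The second follows by taking adjoints, because $\cD_k=\cU_k^\perp$ and $W(t)^\perp=W(t^{-1})$.
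\end{proof}

\end{document}
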